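\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bound of density in the presence of shocks]
{Lower bound of density for solutions with shock waves in the isentropic gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the p-system, a lower bound on density of the optimal order $(1+t)^{-1}$ is known as long as the solution stays Lipschitz continuous. For $1<\gamma\le 3$ we carry this bound past the formation of shocks, to piecewise Lipschitz entropy solutions with large data. If the shocks belong to one family, their number and strength are arbitrary, and the bound holds with a sharp constant that involves only one Riemann invariant of the data. If both families occur, the bound holds under a condition on the sum of the cubes of the shock strengths along characteristics. Neither estimate depends on the total variation of the solution or on the number of shocks.
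\end{abstract}

\maketitle

\section{Introduction}
We study the initial value problem for the p-system, which describes a one-dimensional isentropic gas in Lagrangian coordinates:
\begin{equation}\label{ps}
\left\{\begin{array}{l}
v_t-u_x=0,\\[1mm]
u_t+p(v)_x=0,\\[1mm]
v(x,0)=v_0(x),\quad u(x,0)=u_0(x).
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $v=1/\rho$ is the specific volume, and
\[
p(v)=Kv^{-\gamma},\qquad 1<\gamma\le3,\qquad \theta:=\frac{\gamma-1}{2}\in(0,1].
\]
We write $c=\sqrt{-p'(v)}$ for the wave speed and put
\begin{equation}\label{hdef}
h(v):=\int_v^\infty c\,dv=\frac{\sqrt{K\gamma}}{\theta}\,v^{-\theta},
\qquad\text{so that}\qquad cv=\theta h.
\end{equation}
Away from shocks, the Riemann invariants $s:=u+h$ and $r:=u-h$ obey
\[
s_t+cs_x=0,\qquad r_t-cr_x=0.
\]
The words \emph{forward} and \emph{backward} always refer to the families with speeds $c$ and $-c$.

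Strict hyperbolicity of \eqref{ps} fails at $\rho=0$, and keeping the solution away from this state is a basic difficulty of the large data theory; see \cite{BCZ1,BCZ2,LS}. A lower bound on density has to decay in time, since two interacting rarefactions can bring the density down like $1/t$ \cite[Section 82]{CF}.

Lin \cite{Lin} obtained a bound of order $(1+t)^{-1}$ for rarefactive solutions. For solutions containing compression and $1<\gamma<3$, Chen, Pan and Zhu obtained the order $(1+t)^{-4/(3-\gamma)}$ in \cite{CPZ1}. They then proved in \cite{CPZ2} that every Lipschitz continuous solution satisfies
\begin{equation}\label{old}
v(x,t)\le\sup v_0+Lt,
\end{equation}
with $L$ determined by the data. Chen \cite{C1} proved \eqref{old} for $C^1$ solutions and all $\gamma>1$, with $L$ any positive upper bound of both $s_0'$ and $r_0'$. The optimal order was later established for smooth nonisentropic flow \cite{C2}, and data with far-field vacuum were treated in \cite{CCZ}.

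All these estimates end when the first shock forms, and by \cite{CPZ1} any compression in the data leads to gradient blowup in finite time. The problem of bounding the density in the presence of shocks is raised in \cite{C1,C2}. We know of no earlier bound of the optimal order for large solutions with shocks. In this paper we prove two such bounds for piecewise Lipschitz entropy solutions. These may contain shock formation, shock interactions and centered waves; the class and its characteristics are described precisely in Section 3. Shocks are measured as follows.

\begin{definition}\label{def1}
The \emph{strength} of a shock is $\ve=v_a/v_b-1>0$, where $a$ and $b$ denote the states ahead of and behind it. For a characteristic $\Gamma$ and a time interval $I$, let $E_\Gamma(I)$ be the sum of $\ve^3$ over the shocks crossed by $\Gamma$ during $I$. For a point $(x,t)$, let $\Sigma(x,t)$ be the supremum of the sums of $\ve^3$ along broken characteristics joining $(x,t)$ to the initial line.
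\end{definition}

Our first theorem allows shocks of both families. Inequalities for $s_0'$ and $r_0'$ are meant in the sense of distributions, so downward jumps are permitted.

\begin{theorem}\label{main1}
Let $(u,v)$ be a piecewise Lipschitz entropy solution of \eqref{ps} on $\mathbb R\times[0,T]$, with $T>0$ arbitrary. Assume that, for some positive constants $V$ and $\Lambda$,
\begin{equation}\label{data1}
v_0\le V,\qquad s_0'\le\Lambda v_0,\qquad r_0'\le\Lambda v_0 .
\end{equation}
Suppose that there is $0\le\delta\le\theta/32$ such that every characteristic $\Gamma$ satisfies
\begin{equation}\label{small}
E_\Gamma([t',t''])\le\delta\qquad\text{whenever}\qquad 1+\Lambda t''\le2(1+\Lambda t').
\end{equation}
Then, at every regular point,
\begin{equation}\label{est1}
v(x,t)\le V\,(1+\Lambda t)\,\exp\Big(\frac{32}{\theta^2}\,\Sigma(x,t)\Big).
\end{equation}
Moreover, whatever the size of $\Sigma$,
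\begin{equation}\label{est2}
v(x,t)\le V e^{32\delta/\theta^2}\,(1+\Lambda t)^{1+80\delta/\theta^2}.
\end{equation}
\end{theorem}

Lipschitz data with $v_0$ between two positive constants satisfy \eqref{data1}. For a Lipschitz solution $\delta=\Sigma=0$, and \eqref{est1} is \eqref{old}. In general, \eqref{est1} gives the optimal order whenever $\Sigma$ is bounded, and this bound need not be small. Condition \eqref{small} does not restrict the continuous waves. It does not bound the total strength of the shocks either, since it admits $n$ shocks of strength $(\delta/n)^{1/3}$ for any $n$.

When the shocks belong to one family, no condition on their strength is needed.

\begin{theorem}\label{main2}
Let $(u,v)$ be a piecewise Lipschitz entropy solution of \eqref{ps} on $\mathbb R\times[0,T]$ whose shocks are all forward shocks. Assume that, for some $V>0$ and $L\ge0$,
\begin{equation}\label{data2}
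v_0\le V,\qquad s_0'\le L\,(v_0/V)^{\frac{\gamma+1}{4}}.
\end{equation}
Then, almost everywhere,
\begin{equation}\label{est3}
v(x,t)\le V+Lt\qquad\text{and}\qquad
s_x\le L\Big(\frac{v}{V+Lt}\Big)^{\frac{\gamma+1}{4}} .
\end{equation}
The same holds for backward shocks, with $r$ in place of $s$.
\end{theorem}

No bound on $r_0'$ enters \eqref{est3}, and $r_0$ may even jump upward. For a Lipschitz solution one can use either invariant, whereas the constants in \cite{CPZ2,C1} involve both.

Like \eqref{old}, both theorems are a priori estimates with constants independent of $T$. They do not cover strong shocks in both families, nor general BV solutions. For those, the lower bound on density remains open.

The proofs in \cite{CPZ2,C1} show that the maximal rate of rarefaction does not increase. This fails once shocks are present: two merging shocks emit a centered rarefaction of the other family. Our proof of Theorem \ref{main1} therefore uses no estimate on derivatives. Let $X$ be the Eulerian position and $\tau=t+1/\Lambda$. We follow $X-\tau s$ and $X-\tau r$ along the left and right sides of a characteristic triangle. Their difference $W$ equals $2\tau h$ at the vertex, and it is nondecreasing between shocks because $\gamma\le3$. (For $\gamma=3$ the two quantities are constant, which is the classical fact that Eulerian characteristics are straight.) The key step is Lemma \ref{key}, which says that a shock removes at most a fraction $O(\ve^3)$ of $W$. It rests on an \emph{upper} bound for the density inside the triangle.

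Summing cubic jumps of a Riemann invariant along characteristics is an idea of Glimm and Lax \cite{GL}. Theorem \ref{main2} uses the Riccati equation of Lax \cite{Lax}, as do \cite{CPZ1,C1} and an unpublished argument of Bressan for $\gamma=3$ mentioned in \cite{C1}. The new point there is that the equation of one family suffices.

Section 2 gives exact solutions which show that \eqref{est1} and \eqref{est3} are attained. Section 3 describes the solutions and their characteristics. Section 4 contains the proofs of the two theorems and a corollary on the life-span of Lipschitz solutions.

\section{Exact expanding solutions}
For any $V,L>0$, the pair
\begin{equation}\label{hom}
u=Lx,\qquad v=V+Lt
\end{equation}
solves \eqref{ps}. It gives equality in \eqref{est3}, and in \eqref{est1} with $\Lambda=L/V$.

Equality also occurs for bounded data. Take $v_0=V$, and let $u_0$ be continuous, equal to $Lx$ for $|x|\le\ell:=h(V)/L$, and constant on either side. These data are rarefactive, so the solution is Lipschitz for all time \cite{Lin}. Since $\int_0^\infty c(V+Lt)\,dt=\ell$, the domain of determinacy of $[-\ell,\ell]$ contains the whole $t$-axis. Hence $v(0,t)=V+Lt$ for all $t$.

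For $\gamma=3$, the classical projective symmetry of gas dynamics (see \cite{Serre}) gives examples with shocks. Let $(\tilde u,\tilde v)$ be a Riemann solution consisting of shocks, and let $\tilde X_x=\tilde v$, $\tilde X_t=\tilde u$. With $\tilde t=t/(1+t)$, put
\[
v(x,t)=(1+t)\,\tilde v(x,\tilde t\,),\qquad
u(x,t)=\tilde X(x,\tilde t\,)+\frac{\tilde u(x,\tilde t\,)}{1+t}.
\]
Then $v_t=u_x$ and $u_t=(1+t)^{-3}\tilde u_{\tilde t}=-p(v)_x$ in distributions, and the shock strengths are unchanged. Conditions \eqref{data1} and \eqref{data2} hold with $V=\max\tilde v$, $\Lambda=1$ and $L=V$, and we have $\sup_xv=V(1+t)$.

A single forward shock of any strength thus gives equality in Theorem \ref{main2}. Two shocks with $\ve^3\le1/32$ give a solution to which Theorem \ref{main1} applies for every $T$, with $\Sigma\le1/16$, and whose density decays exactly like $(1+t)^{-1}$.

\section{Shock waves and characteristics}
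\subsection{Piecewise Lipschitz entropy solutions}
We write $U=(u,v)$, and refer to \cite[Chapter 17]{Smoller} for the Riemann problem. A Riemann solution without vacuum consists of a backward wave from $U_-$ to a middle state $U_m$, followed by a forward wave from $U_m$ to $U_+$. Across a backward rarefaction $s$ is constant. Across a forward rarefaction $r$ is constant and $s$ increases from left to right.

\begin{definition}\label{class}
Let $U$ be a locally bounded weak solution of \eqref{ps} on $\mathbb R\times[0,T]$ with $0<\inf v\le\sup v<\infty$. It is a \emph{piecewise Lipschitz entropy solution} if there are a locally finite set of points, called \emph{nodes}, and a locally finite family of $C^1$ arcs $x=\chi(t)$, called \emph{shocks}, with the following properties.
\begin{itemize}
\item[(i)] Shocks begin at nodes and end at nodes or on $t=T$. Otherwise they meet neither the nodes nor each other. Points which are not nodes and lie on no shock are called \emph{regular}.
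\item[(ii)] $U$ is Lipschitz near each regular point. Near each point of a shock other than a node, $U$ is Lipschitz on either side and $v_b<v_a$.
\item[(iii)] At a node $(x_0,t_0)$ the limits $U_\pm=U(x_0\pm,t_0)$ exist. If $t_0>0$, then $s_-\ge s_+$ and $r_-\ge r_+$.
\item[(iv)] At a node with $t_0<T$, the Riemann problem $(U_-,U_+)$ has an entropy solution $\bar U(\xi)$ without vacuum, where $\xi=(x-x_0)/(t-t_0)$. Each shock of $\bar U$ is tangent to a shock of $U$ beginning at the node. In each sector of $\{t>t_0\}$ cut out by these shocks, $U-\bar U(\xi)\to0$ at the node, where $\bar U$ is extended by constants from the corresponding sector.
\end{itemize}
\end{definition}

Condition (iii) says that the waves which come together at a node are compressive. Condition (iv) says that the interaction is resolved by the Riemann problem. A point where a shock forms with zero strength is a node with $U_-=U_+$. A Lipschitz solution has no nodes and no shocks. The numbers $\inf v$ and $\sup v$ do not appear in our estimates.

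\subsection{Jump conditions}
The state ahead is on the right of a forward shock ($\dot\chi>0$) and on the left of a backward shock ($\dot\chi<0$). We need a form of the usual third order estimate which is valid for every strength.

\begin{lemma}\label{jump}
Every shock satisfies
\begin{equation}\label{lax}
c(v_a)<|\dot\chi|<c(v_b).
\end{equation}
Across a backward shock, $0\le s_a-s_b\le\theta\ve^3h(v_b)$. Across a forward shock, $0\le r_b-r_a\le\theta\ve^3h(v_b)$.
\end{lemma}
\begin{proof}
By the symmetry $(x,u)\mapsto(-x,-u)$ it suffices to treat a backward shock. Put $\sigma=-\dot\chi$. The Rankine--Hugoniot conditions read
\[
u_a-u_b=\sigma(v_a-v_b),\qquad \sigma^2(v_a-v_b)=\int_{v_b}^{v_a}c^2\,dv .
\]
Since $c$ is decreasing, \eqref{lax} follows. Also $s_a-s_b=\int_{v_b}^{v_a}(\sigma-c)\,dv$, which is nonnegative by the Cauchy--Schwarz inequality.

Write $c_b=c(v_b)$. We have $\sigma\le(\sigma^2+c_b^2)/(2c_b)$. By convexity of $c$, we have $0\le c_b-c(v)\le(1+\theta)c_b(v-v_b)/v_b$ for $v\ge v_b$. Hence
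\[
s_a-s_b\le\frac1{2c_b}\int_{v_b}^{v_a}(c_b-c)^2\,dv
\le\frac{(1+\theta)^2}{6}\,c_bv_b\,\ve^3\le\theta\ve^3h(v_b),
\]
where the last step uses \eqref{hdef} and $\theta\le1$.
\end{proof}

\subsection{Characteristics}
Characteristics are traced down, that is, in the direction of decreasing time.

\begin{lemma}\label{char}
Assume that $s_0$ has no upward jumps. From each regular point $P=(x_P,t_P)$ one can trace a Lipschitz curve $x=\Gamma(t)$, $0\le t\le t_P$, called the forward characteristic from $P$, with the following properties.
\begin{itemize}
\item[(a)] Apart from finitely many \emph{exceptional times} $t_i\in[0,t_P)$, the curve runs through regular points and $\dot\Gamma=c$. At an exceptional time it crosses a backward shock or is at a node.
\item[(b)] Along the curve, $s$ is constant between exceptional times, and
\begin{equation}\label{loss}
0\le s(t_i-)-s(t_i+)\le\theta\,\ve_i^3\,h(t_i+).
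\end{equation}
Here $\ve_i$ is the strength of the shock crossed. At a node, $\ve_i$ is the strength of the backward shock of $\bar U$, or zero if there is none, and $s(t_i-)=s_-$. For $t_i=0$ the last equality is a definition.
\item[(c)] Two such curves which meet coincide at all earlier times.
\end{itemize}
If $r_0$ has no upward jumps, the symmetric statement holds for backward characteristics, with $0\le r(t_i+)-r(t_i-)\le\theta\ve_i^3h(t_i+)$ and with $r(t_i-)=r_+$ at a node.
\end{lemma}
\begin{proof}
Near a regular point the equation $\dot\Gamma=c$ has unique solutions and a bi-Lipschitz flow. Since $s_t+cs_x=0$ almost everywhere, $s$ is constant on almost every integral curve, and by continuity on every one.

We follow the curve down until it reaches $t=0$ or a point which is not regular. This cannot be a point of a forward shock other than a node. Indeed, a characteristic rising from such a point on the left of the shock would start with slope $c(v_b)>\dot\chi$, and one on the right with slope $c(v_a)<\dot\chi$. Both are impossible.

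A backward shock is met transversally, so the curve continues through it in a unique way. It lies behind the shock at later times and ahead of it at earlier times. Thus \eqref{loss} follows from Lemma \ref{jump}.

Suppose the curve reaches a node $(x_0,t_0)$. Just above the node it lies in $\xi>0$. The forward wave of $\bar U$ cannot be a shock, by (iv) and the same comparison of slopes. So this wave is a rarefaction, possibly trivial. By (iv), along the curve $r(t_0+)=r_m$ and $s_m\le s(t_0+)\le s_+$. In particular $h(t_0+)\ge h(v_m)$. Since $s_+\le s_-$, we get
\[
0\le s_--s(t_0+)\le s_--s_m .
\]
The right side vanishes if the backward wave of $\bar U$ is a rarefaction. Otherwise it is at most $\theta\ve_i^3h(v_m)$. This proves \eqref{loss}, once we continue the curve below a node with $t_0>0$ in such a way that $s=s_-$.

Near the node, the quadrant $\{x<x_0,\ t\le t_0\}$ contains no other node, and its only shocks are forward shocks ending at $(x_0,t_0)$. So for small $\eta>0$ the characteristics from $(x_0-\eta,t_0)$ consist of regular points on a time interval independent of $\eta$. They carry the values $s(x_0-\eta,t_0)$, which tend to $s_-$. As $\eta\downarrow0$ they increase to a Lipschitz curve ending at the node. This curve touches no forward shock before time $t_0$: by \eqref{lax}, any forward characteristic passing close enough to the point of contact would run into that shock before time $t_0$. Hence the limit curve is a characteristic through regular points on which $s=s_-$. We take it as the continuation.

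The curve stays in a compact set. It meets each node at most once, and each backward shock at most once because the slopes have opposite signs. So the construction ends after finitely many steps. Each continuation depends only on the point reached, which gives (c).
\end{proof}

The precise meaning of Definition \ref{def1} is now
\[
E_\Gamma(I)=\sum_{t_i\in I}\ve_i^3 .
\]
A broken characteristic follows the curves of Lemma \ref{char} down to $t=0$, and may change family at finitely many regular points. As time increases it can pass only from ahead of a shock to behind it. So it counts each shock at most once, and $\Sigma$ is finite at each regular point. If $Q$ is a regular point at time $t$ on a characteristic $\Gamma$ from $P$, then
\begin{equation}\label{add}
\Sigma(Q)+E_\Gamma([t,t_P])\le\Sigma(P).
\end{equation}

\section{The lower bound on density}
\subsection{Shocks of both families}
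Throughout this subsection the hypotheses of Theorem \ref{main1} hold. Since $v_t=u_x$, there is a locally Lipschitz function $X$ with $X_x=v$ and $X_t=u$. It is increasing in $x$. By \eqref{hdef}, its derivatives along forward and backward characteristics are, respectively,
\begin{equation}\label{speed}
u+\theta h=\tfrac{1+\theta}{2}\,s+\tfrac{1-\theta}{2}\,r,\qquad
u-\theta h=\tfrac{1-\theta}{2}\,s+\tfrac{1+\theta}{2}\,r .
\end{equation}
Put $t_*=1/\Lambda$ and $\tau=t+t_*$.

Fix a regular point $P$ with $t_P>0$. Let $\Gamma_L$ and $\Gamma_R$ be the forward and backward characteristics from $P$. They are the left and right sides of the triangle
\[
\Delta=\{(x,t):\ 0\le t\le t_P,\ \Gamma_L(t)\le x\le\Gamma_R(t)\}.
\]
By Lemma \ref{char}(c) and the signs of the slopes, both characteristics from a regular point of $\Delta$ stay in $\Delta$. With subscripts $L$ and $R$ for values on the two sides, define
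\[
A(t)=X_L-\tau s_L,\qquad B(t)=X_R-\tau r_R,\qquad W(t)=B(t)-A(t).
\]
Replacing $(u,X)$ by $(u-\bar u,X-\bar ut)$, with $\bar u$ constant, changes neither $W$ nor the hypotheses. So we may assume $u(P)=0$.

From now on the $t_i$ are the times which are exceptional for at least one side. We put $e_i=\ve_{L,i}^3+\ve_{R,i}^3$, where a side that meets no shock at time $t_i$ contributes zero. On a side for which $t=0$ is not exceptional, the value at $0-$ means the value at $0$.

\begin{lemma}\label{basic}
Between exceptional times,
\begin{equation}\label{AB}
A'=-(1-\theta)h_L,\qquad B'=(1-\theta)h_R .
\end{equation}
At time $t_i$ the jump of $A$ is nonnegative, the jump of $B$ is nonpositive, and
\begin{equation}\label{Wjump}
W(t_i-)-W(t_i+)\le\theta\,e_i\,\tau_i\max\{h_L(t_i+),h_R(t_i+)\},
\end{equation}
where $\tau_i=t_i+t_*$. In $\Delta$ we have $A(t)<X(x,t)<B(t)$. On the base of $\Delta$, one-sided limits included,
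\begin{equation}\label{base}
A(0-)\le X-t_*s_0,\qquad X-t_*r_0\le B(0-).
\end{equation}
Finally,
\begin{equation}\label{ends}
W(0-)\ge2t_*h(V),\qquad W(t_P)=2(t_P+t_*)\,h(P).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{speed}, $A'=u+\theta h-s$ and $B'=u-\theta h-r$, which is \eqref{AB}. The statements on jumps follow from Lemma \ref{char}(b). The same lemma gives $s_L\ge s(P)=h(P)>0$ and $r_R\le r(P)=-h(P)<0$. Hence $A<X_L\le X\le X_R<B$.

By \eqref{data1}, the functions $X(\cdot,0)-t_*s_0$ and $X(\cdot,0)-t_*r_0$ are nondecreasing. The number $A(0-)$ is the left limit of the first at $\Gamma_L(0)$, and $B(0-)$ is the right limit of the second at $\Gamma_R(0)$. This gives \eqref{base}. Using \eqref{base} at a regular point of the base, we find $W(0-)\ge2t_*h(v_0)\ge2t_*h(V)$. The value of $W(t_P)$ comes from $X_L=X_R$ at $P$.
\end{proof}

To use \eqref{Wjump} we must bound the density from above in terms of $W$. For $0\le t'\le t''\le t_P$, put
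\[
G(t',t'')=W(t'-)+(1-\theta)\int_{t'}^{t''}(h_L+h_R)\,dt .
\]
This is the value that $W$ would reach at time $t''$ if its jumps from time $t'$ on were omitted. The next lemma is a maximum principle for Riemann invariants corrected by a function of position. Corrections of this kind were used for spherically symmetric flow by Tsuge \cite{Tsuge}.

\begin{lemma}\label{upper}
Let $0\le t'<t''\le t_P$. Put $\omega=t-t'$ if $t'>0$, and $\omega=\tau$ if $t'=0$. Then, at every regular point of $\Delta$ with $t'<t\le t''$,
\[
\omega h\le\frac{2}{\theta^2}\,G(t',t'').
\]
\end{lemma}
\begin{proof}
Write $G=G(t',t'')$. By Lemma \ref{basic}, in this part of $\Delta$ the function $X$ takes its values in the interval
\[
\Big[A(t'-)-(1-\theta)\int_{t'}^{t''}h_L\,dt,\ \ B(t'-)+(1-\theta)\int_{t'}^{t''}h_R\,dt\Big],
\]
whose length is $G$. Let $X_c$ be its midpoint and $Y=X-X_c$, so that $|Y|\le G/2$. With $\kappa=2/\theta$, define
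\[
f=\omega s-\kappa Y,\qquad g=-\omega r+\kappa Y .
\]
Let $Z$ be the supremum of $\max\{f,g\}$ over the regular points of $\Delta$ with $t'<t\le t''$. It is finite, and it is positive because $f+g=2\omega h$.

Consider $f$ along the forward characteristic from one of these points. We claim that
\begin{equation}\label{fstart}
f(t'+)\le\kappa G/2 .
\end{equation}
If $t'>0$, this holds because $\omega(t')=0$. If $t'=0$, then \eqref{loss} and \eqref{base} give
\[
t_*s(0+)\le X-A(0-)\le Y+G/2 .
\]
Hence $f(0+)\le G/2+(\kappa-1)|Y|\le\kappa G/2$, as claimed.

At the exceptional times of this characteristic, $f$ can only jump down. Between them, \eqref{speed} gives
\[
f'=s-\kappa\big(\tfrac{1+\theta}2s+\tfrac{1-\theta}2r\big)
=-\frac1\theta\,s-\frac{1-\theta}{\theta}\,r .
\]
Multiplying by $\theta\omega$, we obtain
\[
\theta\omega f'=-f+(1-\theta)g-(2-\theta)\kappa Y\le-f+(1-\theta)Z+\kappa G .
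\]
So $f$ decreases whenever it exceeds $(1-\theta)Z+\kappa G$. By \eqref{fstart}, it never exceeds this number.

The same bound holds for $g$ along backward characteristics, by symmetry. Therefore $Z\le(1-\theta)Z+\kappa G$, that is, $Z\le2G/\theta^2$. Since $\omega h\le Z$, the lemma follows.
\end{proof}

We can now show that the loss at a shock is a fraction of $W$.

\begin{lemma}\label{key}
At every exceptional time,
\begin{equation}\label{mult}
W(t_i+)\ge\Big(1-\frac{8e_i}{\theta}\Big)W(t_i-)\ge e^{-16e_i/\theta}\,W(t_i-).
\end{equation}
\end{lemma}
\begin{proof}
We argue by induction, assuming \eqref{mult} at all exceptional times before $t_i$. Let $t'=\max\{0,\tau_i/2-t_*\}$ and $G=G(t',t_i)$. Then $1+\Lambda t_i\le2(1+\Lambda t')$. Applying \eqref{small} to both sides of $\Delta$, we get
\begin{equation}\label{half}
\frac8\theta\sum_{t'\le t_k\le t_i}e_k\le\frac{16\delta}{\theta}\le\frac12 .
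\end{equation}

Apply Lemma \ref{upper} and let $t''\downarrow t_i$. Since $\omega(t_i)\ge\tau_i/2$, both $\tau_ih_L(t_i+)$ and $\tau_ih_R(t_i+)$ are at most $4G/\theta^2$. By \eqref{Wjump},
\begin{equation}\label{lossG}
W(t_i-)-W(t_i+)\le\frac{4e_i}{\theta}\,G .
\end{equation}

Between exceptional times, $W$ grows at the rate $(1-\theta)(h_L+h_R)\ge0$. At each $t_k\in[t',t_i)$ it is multiplied by at least $1-8e_k/\theta$. Hence, by \eqref{half},
\[
W(t_i-)\ge G\prod_{t'\le t_k<t_i}\Big(1-\frac{8e_k}{\theta}\Big)\ge\frac G2 .
\]
Together with \eqref{lossG}, this gives the first inequality in \eqref{mult}. The second follows from \eqref{half}, since $1-y\ge e^{-2y}$ for $0\le y\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Both estimates are clear at $t=0$. For $t>0$ the proof has three steps. We use the notation $\mu=16/\theta$ and $z=1+\Lambda t=\tau/t_*$.

\medskip
\noindent{\bf Step 1.}
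For $P$ as above, let
\[
E_L(t)=E_{\Gamma_L}([t,t_P]),\qquad E_R(t)=E_{\Gamma_R}([t,t_P]),\qquad E=E_L+E_R .
\]
By \eqref{AB} and Lemma \ref{key},
\[
W(t_P)\ge e^{-\mu E(0)}W(0-)+(1-\theta)\int_0^{t_P}e^{-\mu E(t)}(h_L+h_R)\,dt .
\]
We divide by $2t_*$ and use \eqref{ends}. This shows that every regular point $P$ with $t_P>0$ satisfies
\begin{equation}\label{master}
z_P\,h(P)\ge e^{-\mu E(0)}h(V)+(1-\theta)\int_1^{z_P}e^{-\mu E}\,\frac{h_L+h_R}{2}\,dz .
\end{equation}

\medskip
\noindent{\bf Step 2.}
Let $m$ be the infimum of $z^\theta h\,e^{2\mu\Sigma}$ over all regular points with $0<t\le T$. By \eqref{add}, at nonexceptional times
\[
h_L\ge mz^{-\theta}e^{-2\mu\Sigma(P)+2\mu E_L},\qquad
h_R\ge mz^{-\theta}e^{-2\mu\Sigma(P)+2\mu E_R}.
\]
The inequality of the arithmetic and geometric means then gives
\[
e^{-\mu E}\,\frac{h_L+h_R}{2}\ge mz^{-\theta}e^{-2\mu\Sigma(P)} .
\]
Also $E(0)\le2\Sigma(P)$. So \eqref{master} yields
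\[
z_Ph(P)e^{2\mu\Sigma(P)}\ge h(V)+m\big(z_P^{1-\theta}-1\big),
\]
or equivalently
\[
z_P^\theta\,h(P)\,e^{2\mu\Sigma(P)}\ge m+\big(h(V)-m\big)z_P^{\theta-1}.
\]
If $m<h(V)$, taking the infimum over $P$ gives $m\ge m+(h(V)-m)(1+\Lambda T)^{\theta-1}$, a contradiction. Hence $m\ge h(V)$. By \eqref{hdef}, this is \eqref{est1}.

\medskip
\noindent{\bf Step 3.}
Covering $[t,t_P]$ by intervals on which $z$ at most doubles, we obtain from \eqref{small} that $E(t)\le2\delta\big(1+\log_2(z_P/z)\big)$. Put
\[
\beta=2\mu\delta,\qquad \nu=\frac{\beta}{\ln2},\qquad
\lambda=(1-\theta)e^{-\beta},\qquad F=z^{1+\nu}h .
\]
Then $e^{-\mu E}\ge e^{-\beta}(z/z_P)^\nu$, and \eqref{master} implies
\[
F(P)\ge e^{-\beta}h(V)+\lambda\int_1^{z_P}\frac{F_L+F_R}{2}\,\frac{dz}{z}.
\]
Let $\tilde m$ be the infimum of $z^{-\lambda}F$ over the regular points with $0<t\le T$. Then $F(P)\ge e^{-\beta}h(V)+\tilde m(z_P^\lambda-1)$, and as in Step 2 we conclude that $\tilde m\ge e^{-\beta}h(V)$. Since
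\[
1+\nu-\lambda\le\theta+\beta+\nu\le\theta+\tfrac52\beta,
\]
we get $h\ge e^{-\beta}h(V)\,z^{-\theta-5\beta/2}$. As $\beta=32\delta/\theta$, this is \eqref{est2}.
\end{proof}

\subsection{Shocks of one family}
Put
\[
\psi(v)=v^{\frac{\gamma+1}{4}},\qquad\text{so that}\qquad
\frac{\psi'}{\psi}=-\frac{c'}{2c}.
\]
The function $\psi$ is increasing, and it is concave because $\gamma\le3$. The next lemma is the integrated form of Lax's Riccati equation \cite{Lax}. We include a proof because our solutions are not $C^1$.

\begin{lemma}\label{riccati}
Let $x=\Gamma(\alpha,t)$, with $\Gamma(\alpha,0)=\alpha$, be a tube of forward characteristics on which $U$ is Lipschitz, and let $J=\Gamma_\alpha$. Then, for almost every $(\alpha,t)$, we have $J>0$, $Js_x=s_0'(\alpha)$ and
\begin{equation}\label{J}
J\,\psi(v)=\psi\big(v_0(\alpha)\big)+s_0'(\alpha)\int_0^t\psi'(v)\,dt',
\end{equation}
where the integral is taken along the characteristic.
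\end{lemma}
\begin{proof}
The map $(\alpha,t)\mapsto(\Gamma,t)$ is bi-Lipschitz and increasing in $\alpha$. So $J>0$ and the chain rule hold almost everywhere. Differentiating $s(\Gamma,t)=s_0(\alpha)$ gives $Js_x=s_0'$.

For almost every $\alpha$, the function $J(\alpha,\cdot)$ is Lipschitz, with $J(\alpha,0)=1$ and $J_t=c'v_xJ$. Let $\dot v=v_t+cv_x$ be the derivative of $v$ along the characteristic. Since $v_t=u_x$, we have
\begin{equation}\label{sx}
s_x=v_t-cv_x ,
\end{equation}
and so $2cv_x=\dot v-s_x$. Therefore
\[
J_t=-\frac{\psi'}{\psi}\,\big(J\dot v-s_0'\big),
\]
which says that $(J\psi)_t=s_0'\psi'$. Integration gives \eqref{J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By symmetry we only treat forward shocks. We may assume $L>0$, since the case $L=0$ follows in the limit. Below, $s_x$ denotes the pointwise derivative, which exists at almost every regular point.

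\medskip
\noindent{\bf Step 1.}
We show that if $s_x\le M$ almost everywhere, with $M>0$, then $v\le k(t):=V+Mt$. We use a pair of Kruzhkov type \cite{Kr},
\[
\eta=\max\{v,k\}-k,\qquad q=h(\max\{v,k\})-h(k).
\]
By \eqref{sx}, at almost every regular point
\[
\eta_t+q_x=(s_x-M)\,\mathbf 1_{\{v>k\}}\le0 .
\]
On a forward shock $v$ is larger on the right. Writing $[\,\cdot\,]$ for the right value minus the left value, we have $[\eta]\ge0$, $[q]\le0$ and $\dot\chi>0$. Hence $[q]-\dot\chi[\eta]\le0$. The nodes contribute nothing, because $\eta$ and $q$ are bounded and a cutoff at distance $d$ from a node has gradient of size $O(d)$ in $L^1$.

Thus $\eta_t+q_x\le0$ in distributions, with initial value $\eta=0$. Moreover $|q|\le c(V)\eta$. Integrating over trapezoids whose sides move inward with speed $c(V)$, we conclude that $\eta=0$.

\medskip
\noindent{\bf Step 2.}
By \eqref{data2}, $s_0$ has no upward jumps, so Lemma \ref{char} applies to forward characteristics. There are no backward shocks, so every $\ve_i$ vanishes and $s$ is constant along each forward characteristic.

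If the characteristic from a regular point contains a node, then $s$ at that point equals the value $s_-$ of the node. These values form a countable set. Hence $s_x=0$ at almost all such points.

Every other regular point has a characteristic consisting of regular points, and so lies in a tube as in Lemma \ref{riccati}. Countably many tubes cover these points. Therefore, at almost every point where $s_x>0$, we have $s_0'(\alpha)>0$ and
\begin{equation}\label{recip}
\frac{\psi(v)}{s_x}
=\frac{\psi(v_0(\alpha))}{s_0'(\alpha)}+\int_0^t\psi'(v)\,dt'
\ge\frac{\psi(V)}{L}+\int_0^t\psi'(v)\,dt' ,
\end{equation}
where we used \eqref{data2}. Since $v$ is bounded and $\psi'>0$, the number
\[
M:=\max\{L,\ \operatorname{ess\,sup}s_x\}
\]
is finite.

\medskip
\noindent{\bf Step 3.}
By Step 1, $v\le V+Mt$ at all regular points. As $\psi'$ is nonincreasing, the integral in \eqref{recip} is at least $\big(\psi(V+Mt)-\psi(V)\big)/M$. Thus, almost everywhere on $\{s_x>0\}$,
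\begin{equation}\label{close}
\frac{\psi(v)}{s_x}\ge\frac{\psi(V+Mt)}{M}+\psi(V)\Big(\frac1L-\frac1M\Big).
\end{equation}
Since $\psi(v)\le\psi(V+Mt)\le\psi(V+MT)$, it follows that
\[
\frac1{s_x}\ge\frac1M+\frac{\psi(V)}{\psi(V+MT)}\Big(\frac1L-\frac1M\Big).
\]
If $M>L$, this gives $\operatorname{ess\,sup}s_x<M$, which contradicts the definition of $M$. Hence $M=L$. Step 1 and \eqref{close} now give the two inequalities in \eqref{est3}.
\end{proof}

As in \cite{CPZ2}, the bound on density leads to an estimate of the life-span. In the version below, the rarefaction of only one family enters the constant, and the family can be chosen freely.

\begin{corollary}
Let $(u,v)$ be a Lipschitz solution of \eqref{ps} on $\mathbb R\times[0,T]$ with $\inf v>0$. Assume that \eqref{data2} holds for $s_0$, or for $r_0$ in place of $s_0$. If the data contain compression, that is,
\[
N:=\operatorname*{ess\,sup}_{x}\ (V/v_0)^{\frac{\gamma+1}{4}}\max\{-s_0',-r_0'\}>0,
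\]
then
\[
T\le\frac VL\Big\{\Big(1+\frac LN\Big)^{\frac4{\gamma+1}}-1\Big\}.
\]
For $L=0$ the right side is read as its limit $4V/((\gamma+1)N)$.
\end{corollary}
\begin{proof}
We may assume $L>0$. By Theorem \ref{main2}, $v\le V+Lt$. Since $J>0$ in \eqref{J}, for almost every $\alpha$ with $s_0'(\alpha)<0$ we have
\[
\frac{\psi(v_0(\alpha))}{|s_0'(\alpha)|}\ge\int_0^T\psi'(v)\,dt
\ge\frac{\psi(V+LT)-\psi(V)}{L}.
\]
The same inequality holds for $r_0$, by symmetry. Taking the essential infimum of the left sides gives $\psi(V+LT)\le(1+L/N)\psi(V)$, which is the assertion.
\end{proof}

\end{document}
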